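\documentclass[a4paper,leqno,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\kk{\Bbbk}
\newcommand\KK{\mathbb{K}}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\OO{\mathcal{O}}
\newcommand\FF{\mathcal{F}}
\newcommand\cA{\mathcal{A}}
\newcommand\cE{\mathcal{E}}
\newcommand\cL{\mathcal{L}}
\newcommand\cN{\mathcal{N}}
\newcommand\cP{\mathcal{P}}
\newcommand\cQ{\mathcal{Q}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\ii{\imath}
\newcommand\hh{\mathsf{h}}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{nteo}{Theorem}
\renewcommand{\thenteo}{\Alph{nteo}}
\newtheorem*{ncor}{Corollary}
\newtheorem*{nrem}{Remark}
\newtheorem{teo}{Theorem}
\newtheorem{prop}[teo]{Proposition}
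\newtheorem{lema}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{deff}[teo]{Definition}
\newtheorem{obs}[teo]{Remark}

\title{Foliations of degree two in arbitrary codimension\\ and in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find all the irreducible components of the space of foliations of degree two and codimension $q$ on $\PP^n$, over any algebraically closed field whose characteristic does not divide $2(q+3)$. For $q=1$ we find them in every characteristic. The proofs rest on a classification of the decomposable differential forms with quadratic coefficients.
\end{abstract}

\section{Introduction}

Since the work of Jouanolou \cite{J}, a basic question about foliations on projective spaces has been to list the irreducible components of the spaces that parametrize them. Over $\CC$ there is one component in degree zero and there are two in degree one, for foliations of any dimension at least two \cite{CD,M,LPT}. This article is about degree two. We fix an algebraically closed field $\kk$ of characteristic $p\geq 0$ and write $\FF_q(n)$ for the space of foliations of degree two and codimension $q$ on $\PP^n_\kk$. Foliations by curves form an irreducible space, so we assume $1\leq q\leq n-2$.

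Cerveau and Lins Neto \cite{CLN} proved that $\FF_1(n)$ has six components over $\CC$. In higher codimension, components made of linear pullbacks, rational foliations, logarithmic foliations and actions of the affine Lie algebra were found in \cite{CP,CPV,CLN2,PdS}. Corr\^ea and Muniz \cite{CM} recently obtained the full list over $\CC$ for foliations of dimension two. It includes a new component, related to null-correlation bundles. In higher dimension they show that a foliation outside the known components is a linear pullback either of a null-correlation foliation or of a three-dimensional foliation whose tangent sheaf comes from $T\PP^3(-1)$. Their decomposition into components is stated only in dimension two. In positive characteristic, Mendson and Pereira \cite{MP} classified the codimension one foliations of degree at most one and exhibited components of $\FF_1(n)$, without reaching a complete list.

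To state our results, call a partition $\lambda$ of $q+3$ \emph{admissible} if its parts are at most $p$ (no condition when $p=0$), at most $q$ of its parts are different from $p$, and $(p,\lambda)\neq(5,(4))$. The families below are defined by explicit formulas in Section 3.1. In Section 3.2 we prove:

\begin{nteo}\label{A}
Let $1\leq q\leq n-2$ and suppose that $p=0$ or $p\nmid 2(q+3)$. The irreducible components of $\FF_q(n)$ are the following, and they are pairwise distinct:
\begin{enumerate}
\item the linear pullback component $\cP$, the rational components $\cR_3$ and $\cR_{2,2}$, and the logarithmic components $\cL_1$ and $\cL_2$;
\item one component $\cA_\lambda$, coming from actions of the affine Lie algebra, for each admissible partition $\lambda$;
\item one spinor component $\cS$, if $p\neq3$ and $q\geq5$, or if $p=3$ and $q\geq 6$;
\item if $p=3$, one further component $\cE$ and, when $q\geq2$, another one $\cS'$.
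\end{enumerate}
\end{nteo}

In particular, the two exceptional classes of \cite{CM} lie in one and the same component. Counting partitions we get:

\begin{ncor}
In characteristic zero, $\FF_q(n)$ has $\pi(q+3)+1$ irreducible components if $q\leq4$ and $\pi(q+3)+2$ if $q\geq5$, for every $n\geq q+2$. Here $\pi$ is the partition function.
\end{ncor}

In Section 3.3 we treat the case $q=1$, $p=2$. This completes the extension of the theorem of Cerveau and Lins Neto to all algebraically closed fields:

\begin{nteo}\label{B}
Let $n\geq3$. The space $\FF_1(n)$ has seven irreducible components if $p=3$, five if $p=5$, and six in every other characteristic.
\end{nteo}

\begin{nrem}
It is stated in \cite{MP} that the six complex components specialize to components whenever $p\geq5$. For $p=5$ the exceptional one has to be excluded, see Remark \ref{five}. We do not treat the case $q\geq2$, $p\mid 2(q+3)$, and we only consider the reduced structure of $\FF_q(n)$.
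\end{nrem}

As in \cite{J,CP,CM}, we replace the form $\omega$ that defines a foliation by $d\omega$, which is closed, decomposable and has quadratic coefficients. The main step is Proposition \ref{structure}, which describes the decomposable forms with coprime quadratic coefficients in any characteristic. Its analogue for linear coefficients is in \cite{M,DZ}. Over $\CC$, the non-split sheaves behind it appear in \cite{SU} in the locally free case and in \cite{CM} in the case of foliations. Our proofs do not use any of the earlier classifications.

\section{Preliminaries}

\subsection{Foliations and closed forms}

Let $V=\kk^{n+1}$, let $\KK$ be its field of rational functions and let $R$ be the radial vector field. Throughout the article
\[ r=q+1,\qquad m=q+3,\qquad k=n-q\geq2, \]
so that $r+k=\dim V$. A form or vector field is \emph{constant, linear, quadratic} or \emph{cubic} if its coefficients are homogeneous polynomials of degree $0,1,2$ or $3$. It is \emph{primitive} if its zero set, denoted by $\Sing$, has codimension at least two. For a list $y=(y_1,\dots,y_j)$ of independent linear functions we put $dy=dy_1\wedge\dots\wedge dy_j$. In linear coordinates $(x,y)$, the symbol $d_x$ is the differential in the variables $x$.

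A nonzero form $\eta$ is \emph{decomposable} if it is a product of $1$-forms over $\KK$. We then write $C(\eta)$ for the $\KK$-span of the factors and $K(\eta)$ for their common kernel. If $\eta$ is primitive, any form with the same kernel and with coefficients of the same degree is a constant multiple of $\eta$. Also, if a product of polynomial $1$-forms (or vector fields) is primitive, then by Cramer's rule every polynomial element of their $\KK$-span is a polynomial combination of them.

The space $\FF_q(n)$ consists of the primitive decomposable cubic $q$-forms $\omega$, up to scalars, such that $\ii_R\omega=0$ and $K(\omega)$ is closed under the Lie bracket. The last condition is called \emph{integrability}.

\begin{lema}\label{euler}
Suppose that $2m\neq0$ in $\kk$.
\begin{enumerate}
\item The map $\omega\mapsto\eta=d\omega$ is an isomorphism from the cubic $q$-forms with $\ii_R\omega=0$ onto the closed quadratic $r$-forms. The form $\omega$ is decomposable and integrable if and only if $\eta$ is decomposable. If $\omega$ is primitive, so is $\eta$.
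\item A closed quadratic form annihilated by a constant vector $a$ is invariant under translation by $a$.
\end{enumerate}
\end{lema}
\begin{proof}
By Cartan's formula the inverse map is $\eta\mapsto\ii_R\eta/m$. If $\omega$ is decomposable and integrable then $d\omega=\theta\wedge\omega$ for a rational $1$-form $\theta$. Conversely, the kernel of a closed homogeneous form is closed under brackets and stable under $[R,\cdot\,]$, and $K(\ii_R\eta)=K(\eta)+\KK R$. For (2), Cartan's formula shows that $\partial_a$ kills the coefficients, and these have degree two while $p\neq2$.
\end{proof}

We regard a linear vector field in the variables $y$ as an endomorphism of the space $\langle y\rangle$ of linear functions. Then $R$ is the identity, the bracket is the commutator and
\begin{equation}\label{div}
d(\ii_X\ii_Ydy)=\ii_Zdy,\qquad Z=[X,Y]+(\tr X)Y-(\tr Y)X.
\end{equation}

\begin{deff}
A decomposable quadratic $r$-form $\eta$ is \emph{special} if there is an $r$-dimensional space $\Gamma$ of constant $1$-forms with $\dim (C(\eta)\cap\Gamma_\KK)\geq r-1$. Equivalently, $\dim(K(\eta)\cap\Gamma^\perp_\KK)\geq k-1$.
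\end{deff}

For instance, $\eta$ is special if $C(\eta)$ contains $r-1$ independent constant forms, or if it lies in the span of $r+1$ constant forms. Being special means that the values of $\eta$ lie in $\bigwedge^{r-1}\Gamma\wedge V^*$ for some $\Gamma$. It is therefore a closed condition. It is preserved by restriction to a subspace and by contraction with a constant vector, as long as the result is nonzero.

Take coordinates $(x,y)$ with $\Gamma=\langle dy_1,\dots,dy_r\rangle$. The coefficients of the terms $dx_i\wedge\ii_{\partial/\partial y_j}dy$ of $\eta$ form a matrix of rank at most one. Unique factorization then gives the \emph{normal form}
\begin{equation}\label{normal}
\eta=Q\,dy+\alpha\wedge\ii_Ydy,\qquad \alpha=\sum a_i\,dx_i,\quad Y=\sum Y_j\frac{\partial}{\partial y_j},
\end{equation}
where $Q$ is a quadric and the degrees of the coefficients of $\alpha$ and $Y$ add up to two. All of this also applies when the coefficients of $\eta$ are polynomials in an unrelated set of variables.

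\subsection{Pairs of matrices}

Let $\lambda$ be a partition of $m$, with parts at most $p$ if $p>0$. To a part $\lambda_i\neq p$ we attach the \emph{block} $\kk[z]/(z^{\lambda_i})$, and to a part $\lambda_i=p$ the block $\kk[z]/(z^p-a_i)$ with $a_i\in\kk$. On each block let
\[ X=z\frac{d}{dz}+g_i(z),\qquad Y=z, \]
where $g_i$ is any element of the block. Then $[X,Y]=Y$. We denote by $A_\lambda\subseteq\mathfrak{gl}_m^2$ the closure of the set of pairs conjugate to these direct sums. It is irreducible and stable under $(X,Y)\mapsto(X+sY+c,s'Y)$. The general rank of $Y$ on $A_\lambda$ is
\[ \rho(\lambda)=m-\#\{i:\lambda_i\neq p\}, \]
so $\lambda$ is admissible when $\rho(\lambda)\geq3$ and $(p,\lambda)\neq(5,(4))$. On the $i$-th block $X$ has distinct eigenvalues of the form $c_i,c_i+1,\dots,c_i+\lambda_i-1$. Indeed, either $X$ is triangular, or $Y$ is invertible and conjugates $X$ to $X+1$.

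In characteristic zero the next lemma is essentially contained in \cite{PdS}.

\begin{lema}\label{pairs}
Every pair in $\mathfrak{gl}_m^2$ with $[X,Y]=Y$ belongs to some $A_\lambda$.
\end{lema}
\begin{proof}
Fix $Y$ in Jordan form. The solutions $X$ form an affine space over the centralizer $\mathfrak z=\mathfrak z_0\oplus\mathfrak z_1$ of $Y$, which we split into its block diagonal and off-diagonal parts. The block diagonal part of a solution is a solution. Adding scalars to its blocks we get a solution $X_0$ whose blocks have no common eigenvalue. Then $[X_0,\cdot\,]$ is an automorphism of $\mathfrak z_1$. Hence the conjugation map $\mathfrak z^\times\times(X_0+\mathfrak z_0)\to X_0+\mathfrak z$ has surjective differential at $(1,X_0)$ and is dominant.

It is thus enough to treat a single Jordan block. Here $Y$ is multiplication by $z$ on $\kk[z]/(f)$, and the equation forces $X=z\,d/dz+X(1)$ and $zf'=(\deg f)f$. If $p=0$ then $f$ is a power of $z$. If $p>0$ then $f=z^jf_1(z^p)$ with $j<p$. We may deform $f_1$ to a polynomial with distinct nonzero roots, and the Chinese remainder theorem splits the deformed pair into blocks as above.
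\end{proof}

\subsection{Spinor forms}

Let $U=\kk^4$, with basis $e_0,\dots,e_3$, and $W=\bigwedge^2U$. We identify $\bigwedge^4U$ with $\kk$, and $W$ with $W^*$ by means of $\langle w,w'\rangle=w\wedge w'$. For $u\neq0$ the subspace $W_u=u\wedge U$ is its own orthogonal. A fixed nonzero vector of $W$ does not lie in $W_u$ for general $u$. The identity
\[ (u\wedge f_1)\wedge(u\wedge f_2)\wedge(u\wedge f_3)=(u\wedge f_1\wedge f_2\wedge f_3)\,\sigma(u)\quad\text{in }\textstyle\bigwedge^3W, \]
for all $f_i\in U$, defines a $3$-form $\sigma(u)$ on $W$ which is quadratic in $u$ and spans $\bigwedge^3W_u$. Given $w_0\neq0$ we put $\nu(u)=\ii_{w_0}\sigma(u)$. For general $u$ it spans $\bigwedge^2(W_u\cap w_0^\perp)$ and has kernel $W_u+\kk w_0$.

In the rest of this subsection $p\neq2$, and $w_0,w_1$ are orthogonal and non-isotropic. By a \emph{spinor form} $\vartheta$ \emph{with domain} $H$ we mean one of the four restrictions
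\[ \text{(a) }\sigma|_W,\qquad \text{(b) }\sigma|_{w_1^\perp},\qquad \text{(c) }\nu|_{w_0^\perp},\qquad \text{(d) }\nu|_{w_0^\perp\cap w_1^\perp}. \]

\begin{lema}\label{spin1}
A spinor form vanishes only at $u=0$, is not special, and has no constant $1$-form as a factor.
\end{lema}
\begin{proof}
The form (d) is obtained from the others by contraction and restriction, so it suffices to prove the first two claims for it. If it vanished at $u\neq0$, then $w_0$ or $w_1$ would lie in the isotropic space $W_u$. If it were special, then by \eqref{normal} it would vanish on the common zeros of three homogeneous polynomials of positive degree, hence at some $u\neq0$.

A constant factor is a nonzero $w\in H$ such that $W_u$ contains $w$ (cases (a), (c)) or meets $w+\kk w_1$ (cases (b), (d)) for general $u$. This is impossible, as $w+\kk w_1$ has only finitely many isotropic vectors.
\end{proof}

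For $c\in U^*$ let $\ii_c:W\to U$ be the map $u\wedge u'\mapsto c(u)u'-c(u')u$. If $c\neq0$, its image is $\ker c$ and its kernel is $\bigwedge^2\ker c$.

\begin{lema}\label{spin2}
Let $\vartheta$ be a spinor form with domain $H$ and let $\varphi=(\varphi_0,\dots,\varphi_3):H\to U$ be a nonzero linear map. Then
\begin{equation}\label{closedspin}
\sum_i\varphi_i\wedge\frac{\partial\vartheta}{\partial u_i}(u)=0\quad\text{for all }u\in U
\end{equation}
if and only if $p=3$, $\vartheta$ is of type (c) or (d), and $\varphi=\ii_c|_H$ for some $c$.
\end{lema}
\begin{proof}
Extend $\varphi$ by zero on $H^\perp$. Let $a\wedge b\in\bigwedge^2W$ act on $W$ by $w\mapsto\langle b,w\rangle a-\langle a,w\rangle b$. This identifies $\bigwedge^2W$ with $\mathfrak{so}(W)\simeq\mathfrak{sl}(U)$. Under this identification $\ii_\xi\sigma(u)$ is the endomorphism $u'\mapsto\langle\xi,u\wedge u'\rangle u$. By equivariance it is enough to check this for $u=e_0$ and $\xi=e_2\wedge e_3$, where both send $e_1$ to $e_0$ and kill the other basis vectors. Differentiating in $u$, we find that $D(u)=\sum_i\ii_{\varphi_i}\partial\sigma/\partial u_i$ is given by
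\[ D(u)u'=\varphi(u\wedge u')+\tau(u')u,\qquad\text{where }\ \tau(u')=\tr\big(v\mapsto\varphi(v\wedge u')\big). \]
Since $W_u=W_u^\perp$, the Hodge star sends $\sigma$ to a constant multiple of itself. It also exchanges products and contractions. So in the four cases \eqref{closedspin} becomes
\[ \text{(a) }D=0,\quad\text{(b) }Dw_1=0,\quad\text{(c) }w_0\wedge D=0,\quad\text{(d) }Dw_1\in\kk w_0. \]

(a) Taking $u'=u$ we get $\tau=0$, and then $\varphi=0$.

(b) Let $\Omega(u,u')=\langle w_1,u\wedge u'\rangle$, a symplectic form. The condition says that $\Omega(D(u)u',u'')$ is symmetric in $u',u''$. Then
\[ \Omega(\varphi(u\wedge u'),u'')-\tau(u'')\Omega(u,u') \]
is symmetric in $u',u''$ and skew in $u,u'$, so it is zero. Hence $\varphi$ vanishes on $w_1^\perp=H$.

(c) Now let $\Omega$ be the symplectic form given by $w_0$, and define $c^\sharp$ by $\Omega(c^\sharp,\cdot)=c$. The space $w_0\wedge W$ is the orthogonal complement of $\bigwedge^2w_0^\perp=\mathfrak{sp}(\Omega)$, so it consists of the traceless $D$ with $\Omega(D\,\cdot,\cdot)$ alternating. The condition therefore says that $\Omega((\varphi-\ii_\tau)(u\wedge u'),u'')$ is an alternating $3$-form. Every such form is $\kappa\wedge\Omega$ for some $\kappa\in U^*$, so this means
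\[ \varphi=\ii_c+\Omega\otimes\kappa^\sharp\qquad\text{with }c=\tau+\kappa. \]
The trace of a map $\ii_c+\Omega\otimes\kappa^\sharp$ is $\tau=-3c+\kappa$. Thus the solutions are the maps of this shape with $\kappa=2c$ and $\varphi(w_0)=0$. Taking $w_0=e_0\wedge e_1+e_2\wedge e_3$, as we may, we find $\varphi(w_0)=-c^\sharp+2\kappa^\sharp=3c^\sharp$. This proves both implications.

(d) Write $U=U_+\oplus U_-$, where $\bigwedge^2U_\pm$ are the two isotropic lines in the span of $w_0$ and $w_1$. Then $H=U_+\wedge U_-$, and the planes $U_\pm$ are orthogonal for the form $\Omega$ of case (b). For $u,u'\in U_+$ and $u''\in U_-$ the condition gives
\[ \Omega(u',D(u)u'')=-\Omega(D(u)u',u'')=-\tau(u')\Omega(u,u'')=0. \]
So the $U_+$-component of $\varphi(u\wedge u'')$ is $-\tau(u'')u$. Exchanging $U_+$ and $U_-$ we conclude that $\varphi|_H=\ii_\tau|_H$. Taking traces gives $\tau=-2\tau$, so $p=3$. The converse follows from (c) by restriction.
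\end{proof}

\subsection{Decomposable quadratic forms}

In this subsection $p$ is arbitrary and forms need not be closed.

\begin{prop}\label{structure}
A primitive decomposable quadratic $r$-form $\eta$ on $V$ is special or has one of the following types, where $t$ and $y$ are lists of independent linear functions:
\begin{enumerate}
\item[(I)] $\eta=dt\wedge\alpha\wedge\beta$, with $\alpha,\beta$ linear $1$-forms;
\item[(II)] $\eta=\ii_X\ii_Ydy$, with $X,Y$ linear vector fields on $V$;
\item[(III)] $\eta=dt\wedge h^*\sigma(u)$ or $\eta=dt\wedge h^*\nu(u)$ for some $w_0\neq0$, where $h:V\to W$ and $u:V\to U$ are linear and $u$ is surjective.
\end{enumerate}
\end{prop}
\begin{proof}
By primitivity it is enough to identify $K=K(\eta)$ or $C=C(\eta)$.

\emph{Step 1: a matrix equation.} Choose a point $o\in V$ with $\eta(o)\neq0$ and coordinates $(s,z_1,\dots,z_n)$ with $o=(1,0)$. Let $A$ be the kernel of $\eta(o)$ and $A'$ a complement. Then $K$ is the graph of a map $M/Q:A_\KK\to A'_\KK$, where $Q$ and the entries of $M$ are Pl\"ucker coordinates of $\eta$, with $Q(o)=1$ and $M(o)=0$. Write
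\[ M=sL+P,\qquad Q=s^2+Q_1s+Q_2, \]
with $L,P,Q_1,Q_2$ over the ring $T=\kk[z]$. The remaining Pl\"ucker coordinates are the entries of $\bigwedge^jM/Q^{j-1}$. They are quadrics that vanish to order $j$ at $o$. Hence they are zero for $j\geq3$ and independent of $s$ for $j=2$, which gives
\[ \rk M\leq2,\qquad \textstyle\bigwedge^2M=Q\bigwedge^2L. \]
If $\rk M\leq1$ then $\eta$ is special. Otherwise $M$ and $L$ have rank two, with the same kernel and the same image. So $P=\psi L$ for an endomorphism $\psi$ of the image of $L$ over $\kk(z)$, and $\det(s+\psi)=Q$. In particular $\psi^2=Q_1\psi-Q_2$.

Let $E$ be the reflexive hull of the graded $T$-module generated by the columns of $L$ and $P$, and let $b:E\to A'\otimes T$ be the inclusion. By the last relation $\psi$ is an endomorphism of $E$ of degree one. Put $\chi=s+Q_1-\psi$. Since $(s+\psi)\chi=Q$, we have
\begin{equation}\label{graph}
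K=\{(x,be):\ x\in A_\KK,\ e\in E_\KK,\ Lx=\chi e\}.
\end{equation}

\emph{Step 2: the module $E$.} A general projection $A'\to\kk^2$ embeds $E$ in $T^2$. The divisor $\Delta$ of $T^2/E$, counted with lengths, divides the $2\times2$ minors of $L$, so $\deg\Delta\leq2$. Recall that a reflexive module is determined in codimension one.

If $\deg\Delta=0$ then $E=T^2$. The map $b$ is constant and \eqref{graph} cuts out $K$ in a constant subspace by two equations with linear coefficients. This is type (I).

If $\deg\Delta=2$ then two columns of $L$ form a basis of $E$. In this basis $L$ is constant, while $\chi$ and $b$ are linear. So $K$ is spanned by $k-2$ constant vectors and two linear vector fields. This is type (II).

If $\Delta$ is a hyperplane $\{\ell=0\}$, then
\[ E=\{(v_1,v_2)\in T^2:\ fv_1+gv_2\equiv0\bmod\ell\} \]
for coprime forms $f,g\in T/(\ell)$ of some degree $\delta$. Modulo $\ell$, every element of $E$ is a polynomial multiple of $(g,-f)$. Suppose $\delta\geq2$. Then $L=\ell L_0$ with $L_0$ constant of rank two. The matrix $\Psi=\ell\psi$ satisfies $\Psi L_0=P$, so it has quadratic entries and its columns lie in $E$. Its trace is $\ell Q_1$. Hence modulo $\ell$ it is a polynomial multiple of $(g,-f)^{\mathsf T}(f,g)$, and so it is zero for degree reasons. This gives $E\subseteq\ell T^2$, a contradiction.

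If $\delta=0$ then $E$ has a basis $\varepsilon_1,\varepsilon_2$ of degrees $0$ and $1$. For $e=\mu\varepsilon_1$, the $\varepsilon_2$-component of $Lx=\chi e$ reads $a(x)=c\mu$, with $a\in A^*\setminus\{0\}$ and $c\in\kk$. Thus a hyperplane of $K$ lies in the constant $k$-dimensional space $\{(x,\mu b\varepsilon_1):a(x)=c\mu\}$, and $\eta$ is special.

\emph{Step 3: the case $\delta=1$.} Now $E$ is isomorphic to the module of syzygies of three independent linear functions $\zeta=(f,g,\ell)$. By the Koszul complex it is the image of the matrix $J:T^3\to T^3$, $Je=\zeta\times e$. Moreover, every linear matrix that kills $\zeta$ is a constant matrix times $J$. It follows that $L=JL_0$ and $b=b_0|_E$, with $L_0$ and $b_0$ constant. Write $\psi J=J\Lambda$ with $\Lambda$ linear. Then $J\Lambda\zeta=0$, so $\Lambda\zeta=\ell'\zeta$ for a linear function $\ell'\in T$, and $\Lambda=\ell'-\Sigma J$ with $\Sigma$ constant. Therefore $\chi=s'+J\Sigma$ on $E$, where $s'=s+Q_1-\ell'$, and \eqref{graph} becomes
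\[ K=\{(x,b_0e):\ x\in A_\KK,\ e\in\KK^3,\ \zeta\times(L_0x-\Sigma e)=s'e\}. \]
The map $u=(s',\zeta):V\to U$ is surjective. In $W=(e_0\wedge\kk^3)\oplus\bigwedge^2\kk^3$ we have $W_u=\{(e',e):\zeta\times e'=s'e\}$ over $\KK$. So $K=\gamma_1(\gamma_2^{-1}W_u)$ for the constant maps $\gamma_1(x,e)=(x,b_0e)$ and $\gamma_2(x,e)=(L_0x-\Sigma e,e)$.

Let $t$ be a list of equations for the image of $\gamma_1$ and put $N=\gamma_2(\ker\gamma_1)$. Let $h:V\to W$ extend the composition of $\gamma_2$ with a section of $\gamma_1$. Then $K=\ker t\cap h^{-1}(W_u+N)$, that is,
\[ C=\langle dt_i\rangle+h^*(W_u\cap N^\perp). \]
Let $j\leq3$ be the dimension of $C/\langle dt_i\rangle$. If $j\leq1$ then $\eta$ is special. If $j=3$ then $\eta$ is proportional to $dt\wedge h^*\sigma(u)$. If $j=2$, take for $w_0$ a nonzero vector of $N$, or a general vector of $W$ if $N=0$. Then $W_u\cap w_0^\perp$ maps isomorphically onto $C/\langle dt_i\rangle$, and $\eta$ is proportional to $dt\wedge h^*\nu(u)$.
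\end{proof}

\section{Classification}

\subsection{The families}

In Sections 3.1 and 3.2 we assume $2m\neq0$ in $\kk$, and we pass freely between $\omega$ and $\eta=d\omega$. Each family is the closure of the set of forms described below. The lists $t$ and $y$ vary, and their lengths are determined by the fact that $\eta$ is an $r$-form.

\begin{itemize}
\item[$\cP$:] $\eta=\ii_Zdy$, with $Z$ a divergence-free quadratic vector field in the variables $y$.
\item[$\cR_3$:] $\eta=dt\wedge\alpha$, with $\alpha$ a quadratic $1$-form and $dt\wedge d\alpha=0$. If $p\neq3$ one can take $\alpha=dF$ for a cubic $F$.
\item[$\cR_{2,2}$:] $\eta=dt\wedge dF\wedge dG$, with $F,G$ quadrics.
\item[$\cL_2$:] $\eta=d(F\,\ii_Ydy)+G\,dy$, with $F$ any quadric, and $G$ a quadric and $Y$ a linear vector field in the $r$ variables $y$.
\item[$\cL_1$:] $\omega=\ii_R\ii_X\ii_Ydy$, with $X,Y$ commuting linear vector fields in the $m$ variables $y$.
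\item[$\cA_\lambda$:] $\omega=\ii_R\ii_X\ii_Ydy$, with $(X,Y)\in A_\lambda$.
\item[$\cS$:] $\eta=dt\wedge h^*\sigma(u)$ if $q\geq6$, and $\eta=dt\wedge h^*\nu(u)$ if $q=5$. Here $h:V\to W$ is linear, $u$ is a linear function of $t$, and $w_0$ is non-isotropic.
\end{itemize}
For $p=3$ there are two more families:
\begin{itemize}
\item[$\cE$:] $\eta=Q(y)\,dy+(x_2dx_1-x_1dx_2)\wedge\ii_Ydy$, with $(x,y)$ linear coordinates, $Q$ a quadric in the $r$ variables $y$, and $Y=x_1\,\partial/\partial y_1+x_2\,\partial/\partial y_2$.
\item[$\cS'$:] ($q\geq2$) $\eta=dt\wedge h^*\nu(u)$, with $w_0$ non-isotropic, $h:V\to w_0^\perp$ linear, and $u=\ii_c\circ h+u_*(t)$ for some $c\in U^*$ and some linear map $u_*$.
\end{itemize}

For $q\geq6$, a general member of $\cS$ has the linear functions $t$ and the four quadrics $u\wedge h$ as homogeneous first integrals, and its leaves are linear.

In $\cL_1$ and $\cA_\lambda$ we may add multiples of $R$ to the vector fields without changing $\omega$. We normalize $\tr X=\tr Y=0$ in $\cL_1$ and $\tr X=-1$ in $\cA_\lambda$. Then $\eta=m\,\ii_X\ii_Ydy$ by \eqref{div}.

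All the forms $\eta$ above are closed, by Lemma \ref{spin2} in the case of $\cS'$, and they are decomposable or zero. Every family is irreducible, because its parameter space is. For $\cL_1$ this is the theorem that the variety of pairs of commuting matrices over an algebraically closed field is irreducible \cite{MT,G}.

Suppose that $\eta$ is decomposable and $\codim\Sing(\eta)\geq3$. On a plane of $\PP^n$ disjoint from $\Sing(\eta)$, the kernel of $\eta$ is a subbundle of $V\otimes\OO$. We call its second Chern number $c_2(\eta)$. Chern numbers are constant in connected families of bundles, so $c_2$ is constant on every irreducible set of such forms, closed or not.

\begin{prop}\label{general}
For a general member of each family listed in Theorem \ref{A}, the form $\omega$ is primitive and $\codim\Sing(\eta)\geq3$. The values of $c_2$ are
\[
\begin{array}{c|c|c|c|c}
\cP&\cL_1,\ \cA_\lambda&\cL_2,\ \cE,\ \cS,\ \cS'&\cR_{2,2}&\cR_3\\ \hline
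0&1&2&3&4
\end{array}
\]
\end{prop}
\begin{proof}
The first two properties are open, so an example suffices. Note that $\omega$ vanishes at $x\notin\Sing(\eta)$ exactly when $x$ is in the kernel of $\eta(x)$.

For $\cP$ take $Z=\sum y_{j+1}^2\,\partial/\partial y_j$, with cyclic indices. It vanishes only at $y=0$, and it is parallel to $R$ only over the finitely many fixed points of the endomorphism of $\PP^{q+1}$ that it defines. For the rational families take coordinates $(t,x)$ and $\alpha=\sum x_i^2dx_i$, $F=\sum x_i^2$, $G=\sum a_ix_i^2$ with general $a_i$. In both cases $\codim\Sing(\eta)=k+1$. The other zeros of $\omega$ lie in $\{t=\sum x_i^3=0\}$ and $\{F=G=0\}$ respectively.

For $\cL_2$ take $F=\sum x_i^2$, $G=\sum y_j^2$ and $Y=\sum a_jy_j\,\partial/\partial y_j$ with general $a_j$. Up to nonzero constants, the coefficients of $\eta$ are $Q=(\sum a_j)F+G$ and the $x_iy_j$. Those of $\omega$ are $(Q+2a_jF)y_j$ and $x_iy_jy_l$ with $j\neq l$. Both claims follow. For $\cE$ we have $\Sing(\eta)=\{x_1=x_2=Q=0\}$, and $\omega$ has the coefficients $Qy_i$ and $x_i(x_1y_2-x_2y_1)$ for $i=1,2$. For $\cL_1$ take general diagonal $X,Y$. The coefficients of $\eta$ and $\omega$ are then the squarefree monomials in $y$ of degrees two and three.

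Let $(X,Y)\in A_\lambda$ be general. The zeros of $\eta$ are those of the nonzero elements of $\langle X,Y\rangle$, and the zeros of $\omega$ are those of the nonzero elements of $\langle R,X,Y\rangle$. For all but finitely many $s$ the field $X+sY$ has distinct eigenvalues, so these values of $s$ contribute a set of dimension at most two in $\kk^m$. No nonzero element of $\langle R,X,Y\rangle$ has rank one, since its commutator with $X$ or $Y$ would be a nonzero multiple of $Y$ of rank at most two. Hence $\omega$ is primitive.

Next, $X+sY$ has corank at most one on each block. So its rank is at least three, except perhaps if $p=3$ and $\lambda=(3,1,\dots,1)$. In that case it is traceless on the first block and has trace $-1$, so it is nonzero on another block and again has rank at least three. This gives $\codim\Sing(\eta)\geq3$ if $m\geq5$ or if $X$ is invertible. Let $m=4$. For $\lambda=(3,1)$ the general $X$ is invertible. For $\lambda=(4)$ the eigenvalues of $X$, in the order of the basis $1,z,z^2,z^3$, are
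\begin{equation}\label{eigen}
-7/4,\quad-3/4,\quad1/4,\quad5/4.
\end{equation}
Since $p\neq3,5$ here, only $p=7$ remains. Then every nonzero element of $\langle X,Y\rangle$ has image $\langle z,z^2,z^3\rangle$, so they all vanish on the same line of $\kk^4$.

For a general member of $\cS$ or $\cS'$ the map $u$ is surjective, and $h$ maps $\ker t$ onto the domain of a spinor form (after projecting to $w_0^\perp$ in the case of $\nu$). By Lemma \ref{spin1}, $\Sing(\eta)=\{u=0\}$. The other zeros of $\omega$ lie in $\{t=0\}$, which has codimension at least two except for $\cS'$ with $q=2$. In that case consider a general point of $\{t=0\}$, with image $w$ under $h$, so that $u=\ii_cw$. If $\omega$ vanished there we would have $u\wedge w=\mu\,u\wedge w_0$ for a scalar $\mu$. But $u\wedge w=\frac12\ii_c(w\wedge w)$ is nonzero and killed by $\ii_c$, whereas $\ii_c(u\wedge w_0)=-u\wedge\ii_cw_0\neq0$.

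It remains to compute $c_2$. Let $\hh$ be the hyperplane class. Up to trivial summands, $K$ is $\OO(-2)$ for $\cP$ and $\OO(-1)^2$ for $\cL_1$ and $\cA_\lambda$, while $C$ is $\OO(-2)$ for $\cR_3$ and $\OO(-1)^2$ for $\cR_{2,2}$. For $\cS$ and $\cS'$ we have $c(C)=c(W_u)=(1-\hh)^4/(1-2\hh)$. Now use $c(K)=c(C^*)^{-1}$. Finally, $\cL_2$ and $\cE$ lie in the irreducible set of all forms \eqref{normal} with $\alpha,Y$ linear. Take a general one that involves only $dx_1,dx_2$ in $\alpha$ and only $Y_1,Y_2$ in $Y$. Then $K$ is the sum of a trivial bundle and a bundle of rank two. The section $dx_1$ of the dual of the latter vanishes at the two reduced points $Q=a_2=0$.
\end{proof}

\subsection{Irreducible components}

\begin{teo}\label{cover}
Every closed primitive decomposable quadratic $r$-form $\eta$ belongs to one of the families listed in Theorem \ref{A}.
\end{teo}
\begin{proof}
We go through the cases of Proposition \ref{structure}.

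\emph{Special forms.} Write $\eta$ as in \eqref{normal}. If $\alpha$ is a multiple of a constant form, then $\eta$ involves the differentials of only $r+1$ linear functions. By Lemma \ref{euler} it depends only on those functions, so $\eta\in\cP$. If $Y$ is a multiple of a constant vector, then $\eta\in\cR_3$. Otherwise $\alpha$ and $Y$ are linear and each has at least two independent coefficients. The part of $d\eta=0$ of degree two in $dx$ says that
\begin{equation}\label{ell}
\ell\,d_x\alpha=\alpha\wedge d_x\ell\qquad\text{for every }\ell\in\langle Y_1,\dots,Y_r\rangle.
\end{equation}
If $d_x\alpha=0$, then $\alpha=d_xF$ for a quadric $F$, and \eqref{ell} shows that $Y$ depends only on $y$. The difference $\eta-d(F\,\ii_Ydy)$ is a closed form $G\,dy$, so $G$ depends only on $y$ and $\eta\in\cL_2$.

If $d_x\alpha\neq0$, then by \eqref{ell} the form $d_x\ell$ is a nonzero factor of $d_x\alpha$ for every $\ell\neq0$. So the $Y_j$ span a plane. After changing coordinates, $Y=x_1\,\partial/\partial y_1+x_2\,\partial/\partial y_2$ and $d_x\alpha=c\,dx_1\wedge dx_2$. Now \eqref{ell} gives $\alpha=c(x_2dx_1-x_1dx_2)$. Differentiating, we get $c=-2c$, so $p=3$. Then $\alpha\wedge\ii_Ydy$ is closed, $Q$ depends only on $y$, and $\eta\in\cE$.

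From now on we assume that $\eta$ is not special.

\emph{Type (I).} We work modulo the $dt_i$. The constant $2$-forms $\theta_1=d\alpha$ and $\theta_2=d\beta$ satisfy
\begin{equation}\label{theta}
\theta_1\wedge\beta=\alpha\wedge\theta_2.
\end{equation}
If both vanish then $\eta\in\cR_{2,2}$. We show that this is the only possibility. Since $\eta$ is not special, no nonzero constant combination of $\alpha,\beta$ takes its values in a fixed plane, and $\alpha,\beta$ do not both take their values in a fixed three-dimensional space. We may change the basis $\alpha,\beta$ by constants.

If $\theta_1,\theta_2$ are dependent and not both zero, we may assume $\theta_2=0$. Then $\theta_1\wedge\beta=0$ confines $\beta$ to a plane. If they are independent and all their nonzero combinations are decomposable, then $\theta_1=e\wedge f$ and $\theta_2=e\wedge g$. Multiplying \eqref{theta} by $f$ and by $g$ confines $\alpha$ and $\beta$ to $\langle e,f,g\rangle$.

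In the remaining case we may assume that $\theta_1$ has rank at least four. From $\theta_1\wedge\alpha\wedge\beta=0$ we see that its rank is four and that $\alpha,\beta$ take values in the four-dimensional space $\Theta$ with $\theta_1\in\bigwedge^2\Theta$. For $a\in\Theta^\perp$ equation \eqref{theta} gives $\alpha\wedge\ii_a\theta_2=0$, so $\ii_a\theta_2=0$. Thus $\theta_2\in\bigwedge^2\Theta$. Subtracting a multiple of $\alpha$ from $\beta$ we can make the Pfaffian of $\theta_2$ vanish, and then $\dim(\Theta\wedge\theta_2)\leq2$. As multiplication by $\theta_1$ is injective on $\Theta$, equation \eqref{theta} confines $\beta$ to a plane.

\emph{Type (II).} By Lemma \ref{euler} the form $\eta$ depends only on $y$, so we may take $X,Y$ in the variables $y$. We may also assume $\tr Y=0$ and $\tr X\in\{0,-1\}$. By \eqref{div}, either $[X,Y]=0$ and $\eta\in\cL_1$, or $[X,Y]=Y$. In the second case $\rk Y\geq3$, since otherwise $Y$ would take values in a plane and $\eta$ would be special. By Lemma \ref{pairs}, $\eta\in\cA_\lambda$ with $\rho(\lambda)\geq3$. If $p=5$ and $\lambda=(4)$, then by \eqref{eigen} the linear function corresponding to $z^3$ is killed by $X$ and $Y$ on a dense subset of $\cA_\lambda$. So $\cA_{(4)}\subseteq\cR_3$ in that case.

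\emph{Type (III).} We may assume that $\eta$ is not of type (I) or (II). Put $j=3$ and $W_0=W$ in the case of $\sigma$, and $j=2$ and $W_0=w_0^\perp$ in the case of $\nu$. In the latter case $w_0$ is not isotropic, because for $w_0=e\wedge f$ we would have $W_u\cap w_0^\perp=\langle u\wedge e,u\wedge f\rangle$, which gives type (I). So we can replace $h$ by its orthogonal projection to $W_0$.

Let $B=\ker t$ and $H=h(B)$. If $H$ had codimension at least two in $W_0$, then $\dim H\leq j+1$ and $\eta$ would be special. If $H$ were the orthogonal in $W_0$ of an isotropic vector $e\wedge f\in W_0$, then $K(\eta)$ would be spanned by $B\cap\ker h$ and by lifts of the projections of $u\wedge e$ and $u\wedge f$. This gives type (II). Hence $H$ is the domain of a spinor form $\vartheta$.

If $a\in B\cap\ker h$ then $\ii_a\eta=0$, so $\eta(a)=\eta(0)=0$ by Lemma \ref{euler}, and $u(a)=0$ by Lemma \ref{spin1}. Thus $u|_B=\varphi\circ h$ for a linear map $\varphi:H\to U$, and $d\eta=0$ is equation \eqref{closedspin}. We apply Lemma \ref{spin2}.

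If $p=3$ and $j=2$, then $u-\ii_c\circ h$ is a function of $t$ for some $c$. As $u$ is surjective and $\ii_c$ is not, the list $t$ is not empty. So $q\geq2$ and $\eta\in\cS'$. In all other cases $u$ is a function of $t$, so $r-j\geq4$. This gives $\eta\in\cS$ directly unless $j=2$ and $q\geq6$. In that case write $t=(t',t_0)$ with $u$ a function of $t'$, and put $h_\varepsilon=h+\varepsilon^{-1}t_0w_0$. Then
\[ \varepsilon\,dt'\wedge h_\varepsilon^*\sigma(u)=\eta+\varepsilon\,dt'\wedge h^*\sigma(u) \]
belongs to $\cS$ for every $\varepsilon\neq0$, and so does $\eta$.
\end{proof}

\begin{lema}\label{lie}
There are no inclusions among $\cL_1$ and the families $\cA_\lambda$ with $\lambda$ admissible.
\end{lema}
\begin{proof}
Let $\omega=\ii_R\ii_X\ii_Ydy$ be primitive. The constant vectors that annihilate it form $\ker y$, and the linear fields in $y$ that annihilate it form $\langle R,X,Y\rangle$. So $\omega$ determines $\ker y$ and the plane $\mathfrak g=\langle X,Y\rangle\subseteq\mathfrak{pgl}_m$. These data vary in a projective variety, and annihilating a form is a closed condition. Hence, if $\omega$ lies in one of our families, $\mathfrak g$ is a limit of planes coming from that family.

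A limit of abelian planes is abelian, so $\cA_\lambda\not\subseteq\cL_1$. A limit of planes from $A_\lambda$ contains a nonzero class with at most $m-2$ distinct eigenvalues, because $Y$ has this property. A general plane of diagonal classes contains none, so $\cL_1\not\subseteq\cA_\lambda$.

Suppose that $\cA_\lambda\subseteq\cA_\mu$. The pairs with $[X,Y]=Y\neq0$ form a locally trivial fibration over the non-abelian subalgebras $\mathfrak g$, with fibres $\{(X+sY+c,s'Y)\}$. Since $A_\mu$ is a union of fibres there, we get $A_\lambda\subseteq A_\mu$. On $A_\mu$ the spectrum of $X$ is a union of progressions of step one and lengths $\mu_i$. Applied to a general pair of $A_\lambda$, this shows that $\mu$ refines $\lambda$. A proper refinement has $\rho(\mu)<\rho(\lambda)$, which is incompatible with the rank of $Y$. So $\mu=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By Lemma \ref{euler}, Proposition \ref{general} and Theorem \ref{cover}, the families cut out nonempty irreducible closed sets that cover $\FF_q(n)$. We must show that none contains another. An inclusion forces the values of $c_2$ to agree. In view of Lemma \ref{lie}, only $\cL_2$, $\cE$, $\cS$ and $\cS'$ have to be compared.

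All members of $\cL_2$ and $\cE$ are special, while general members of $\cS$ and $\cS'$ are not, by Lemma \ref{spin1}. Conversely, the coefficients of any member of $\cS$ or $\cS'$ are polynomials in four linear functions. For $q\geq2$, those of general members of $\cL_2$ and $\cE$ require at least $r+2\geq5$.

Let $p=3$ and $q\geq6$. Every member of $\cS'$ has $r-2$ independent constant factors, and by Lemma \ref{spin1} a general member of $\cS$ has only $r-3$. So $\cS\not\subseteq\cS'$. The coefficients of a member of $\cS$ are polynomials in four linear functions whose differentials divide $\eta$. For a general member of $\cS'$ these would have to span the components of $u$, and by Lemma \ref{spin1} they would be functions of $t$. This is false for $c\neq0$, so $\cS'\not\subseteq\cS$.

The coefficients of a member of $\cE$ span a space of dimension at most four, against $1+kr\geq5$ in our example for $\cL_2$. So $\cL_2\not\subseteq\cE$.

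Finally, every member of $\cL_2$ has a normal form $Q'dy'+\alpha'\wedge\ii_{Y'}dy'$ with $\alpha'$ linear and closed modulo the $dy'_j$, because this is a closed condition. Suppose that a general $\eta\in\cE$ had one. With the notation that defines $\cE$, put $\alpha=x_2dx_1-x_1dx_2$. A linear field $v\in K(\eta)$, with $y$-component $v_y$, satisfies $Qv_y=-\alpha(v)Y$. So $\alpha(v)$ is a constant multiple of $Q(y)$, which forces $\alpha(v)=0$ and $v_y=0$. The common kernel of $\alpha'$ and the $dy'_j$ lies in $K(\eta)$, has dimension $k-1$ and is spanned by linear fields. It therefore equals the common kernel of $\alpha$ and the $dy_j$. Hence $\langle y'\rangle=\langle y\rangle$, and $\alpha'$ is a nonzero constant multiple of $\alpha$ modulo the $dy_j$. This contradicts $d_x\alpha\neq0$.
\end{proof}

For $p=0$ exactly four partitions of $m$ are not admissible, namely $(1^m)$, $(2,1^{m-2})$, $(2,2,1^{m-4})$ and $(3,1^{m-3})$. This proves the Corollary.

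\subsection{Codimension one}

Let $q=1$. For $p\neq2$, Theorem \ref{B} is a special case of Theorem \ref{A}. The only admissible partition is $(4)$ if $p=0$ or $p\geq7$, and $(3,1)$ if $p=3$. There is none if $p=5$.

\begin{obs}\label{five}
The loss of a component for $p=5$ can be checked by hand. In an affine chart the exceptional foliation is given by $2f\,dg-3g\,df$, where $f=y-x^2/2$ and $g=z-xy+x^3/3$. For $p=5$ this form is $2\,d(fg)$, and
\[ fg=yz-xy^2-\tfrac12x^2z+\tfrac56x^3y-\tfrac16x^5. \]
So the foliation has the cubic first integral $yz-xy^2-\frac12x^2z$ and lies in $\cR_3$.
\end{obs}

From now on $p=2$. Here $\ii_Rd\omega=0$, so $d\omega$ no longer determines $\omega$. We denote by $\square$ the vector space of squares of linear functions, which is the kernel of $d$ on quadrics. The linear $1$-forms killed by $R$ are exactly the differentials of quadrics. Besides $\cL_1$ and $\cA_{(2,2)}$, defined by the same formulas as before, we consider the closures of the following sets.

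\begin{itemize}
\item[$\cZ$:] the closed cubic forms $\omega$ with $\ii_R\omega=0$.
\item[$\cP'$:] $\omega=\omega_0+\sum_ix_i^2\,dF_i$, in coordinates $(x,y_1,y_2,y_3)$, where the cubic form $\omega_0$ and the quadrics $F_i$ involve only $y$, and $\ii_R\omega_0=0$.
\item[$\cQ$:] $\omega=A\,dF+B\,dG$, with $F,G$ quadrics and $A,B\in\langle F,G\rangle+\square$.
\item[$\cN$:] $\omega=\ii_R(\gamma\wedge\alpha)+G\,d(y_1y_2)$, with $\gamma$ a linear $1$-form in the variables $y_1,y_2$, $G\in\kk y_1y_2+\square$, and $\alpha=dF+z\,dz$ for a quadric $F$ and a linear function $z$.
\end{itemize}

The first two are already shown to be components in \cite{MP}. All these families are irreducible and consist of integrable forms. For $\cN$, note that $d\omega$ is a constant multiple of $\ii_R(dy_1\wedge dy_2\wedge\alpha)$.

Each family has primitive members. For $\cL_1$, $\cA_{(2,2)}$ and $\cP'$ the arguments of Proposition \ref{general} concerning $\omega$ apply unchanged. For $\cQ$ and $\cZ$ take $dF\wedge dG$ primitive and $A,B$ coprime squares. For $\cN$ take $\gamma=y_2\,dy_1$ and the other data general. A common factor would have to divide $y_1y_2$, and neither $y_1$ nor $y_2$ divides $\omega$.

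\begin{teo}
If $p=2$ and $n\geq3$, then $\FF_1(n)$ has exactly six irreducible components: $\cL_1$, $\cA_{(2,2)}$, $\cN$, $\cQ$, $\cP'$ and $\cZ$.
\end{teo}
\begin{proof}
Let $\omega$ define a foliation, with $\eta=d\omega\neq0$. Then $\eta$ is decomposable and $\omega\in C=C(\eta)$. Every element of $C$ is killed by $R$, so $C$ contains no constant form.

\emph{Case 1: $C\subseteq\langle dy_1,dy_2,dy_3\rangle$.} Then $\omega=\sum A_j\,dy_j$ with $d_xA_j=0$, so $\omega\in\cP'$.

This case includes the non-primitive $\eta$. Indeed, such a form is a multiple of a linear form whose values make up a vector space of decomposable $2$-forms without a common factor, and such a space involves only three constant $1$-forms. It also includes type (III). There $\eta=h^*\nu(u)$, and $\ii_R\eta=0$ gives $u\wedge h=\ell\,u\wedge w_0$ for some $\ell\in\KK$. As $u\wedge w_0$ has coprime coefficients, $\ell$ is a linear function. Replacing $h$ by $h-\ell w_0$ does not change $\eta$, and gives $u\wedge h=0$. By the Koszul complex $h=u\wedge e$ with $e$ constant, so $\rk h\leq3$.

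We may now assume that $\eta$ is primitive and not as in Case 1.

\emph{Case 2: type (I).} Here $\eta=dF\wedge dG$ and $\omega=A\,dF+B\,dG$ for quadrics $F,G,A,B$. Multiplying $d\omega=\eta$ by $dG$ and by $dF$ shows that $dA,dB\in C$. So they are constant combinations of $dF,dG$, and $\omega\in\cQ$.

\emph{Case 3: $\eta$ special.} In \eqref{normal} both $\alpha$ and $Y$ are linear and primitive. The form $\ii_Ydy$ lies in $C$, so we may assume that it is $\theta=d(y_1y_2)$. By \eqref{ell}, $d_x\alpha=0$. Changing $\alpha$ modulo the $dy_j$ we can write $\alpha=dF+z\,dz$, with $z$ linear in $x$. Then $\eta=\ii_R(dy_1\wedge dy_2\wedge\alpha)$, since the difference is a multiple of $dy$ killed by $R$. If $z=0$ we are in Case 2. So let $z\neq0$, in which case $\alpha$ is not exact modulo the $dy_j$.

Modulo the $dy_j$ we have $\omega\equiv A\alpha$ for a quadric $A$, and $d_xA\wedge\alpha\equiv0$. Thus $d_xA$ is a constant multiple of $\alpha$, and so it is zero. Moreover $\ii_R\omega=0$ gives $Az^2\in(y_1,y_2)$. It follows that $A$ depends only on $y$, so $A=\ii_R\gamma$ for a linear form $\gamma$ in $y$. Then $\omega=\ii_R(\gamma\wedge\alpha)+G\theta$ for a quadric $G$. Differentiating, we see that $dG\wedge\theta$ is a constant multiple of $\eta$. As before this forces $d_xG=0$, so $\omega\in\cN$.

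\emph{Case 4: type (II), not special.} Since $R\in K(\eta)$, we can write $\eta=\ii_R\ii_Xdy$ with $y=(y_1,\dots,y_4)$. This form is closed and has degree at most one in the remaining variables, so we may take $X$ in the variables $y$. From $d\eta=0$ we get $\tr X=0$. As $\eta$ is not special, $\rk(X+c)\geq3$ for every $c\in\kk$. Hence $R\wedge X$ vanishes in codimension three.

We now use a division argument, as in \cite{CP}. If the maximal minors of a $2\times4$ polynomial matrix vanish in codimension three, then its kernel is generated by the four relations given by Cramer's rule. This is the exactness of the Buchsbaum--Rim complex \cite[Theorem A2.10]{E}. Therefore $\omega=\ii_R\ii_X\ii_Zdy$ with $Z$ linear. Since $d\omega$ involves only the $dy_j$, we may take $Z$ in the variables $y$. By \eqref{div}, the equation $d\omega=\eta$ reads
\[ [X,Z]=(1+\tr Z)X+c\qquad\text{for some }c\in\kk. \]
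If $\tr Z=1$, then $cZ=[XZ,Z]$ is traceless. So $c=0$ and $\omega\in\cL_1$. Otherwise we add a scalar to $X$ and rescale $Z$ to get $[Z,X]=X$. Since $\rk X\geq3$, Lemma \ref{pairs} gives $\omega\in\cA_{(2,2)}$.

It remains to exclude inclusions. Each family is preserved by restriction to four-dimensional subspaces and by pullback under linear projections, so we may assume $n=3$. Let $e(\omega)$ be the dimension of the space of linear $1$-forms $\beta$ with $\beta\wedge d\omega=0$. It is upper semicontinuous. Its general values, and the dimensions of the families as affine cones, are:
\[
\begin{array}{c|c|c|c|c|c}
&\cL_1,\ \cA_{(2,2)}&\cN&\cQ&\cP'&\cZ\\ \hline
e&0&1&2&3&16\\
\dim&\leq16&18&20&21&\geq25
\end{array}
\]
For general members of the first two families, \eqref{div} gives $d\omega=\ii_R\ii_{X'}dy$ where $X'$ has one-dimensional eigenspaces. So $e=0$ by the division argument. For $\cN$, a linear $\beta\in C$ is a constant multiple $c\alpha$ modulo the $dy_j$, and $\ii_R\beta=0$ forces $c=0$. Thus $\beta$ is a multiple of $\theta$. The other values of $e$ are clear.

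The family $\cL_1$ has at most $12+3$ parameters, for four planes and their residues. For $\cA_{(2,2)}$, the matrix $Y$ ranges over a two-parameter family of conjugacy classes, each of which carries a $16$-dimensional set of pairs, and $\omega$ does not change under $X\mapsto X+sY+c$. In the next three families, $d\omega$ determines the following data, and for fixed data $\omega$ ranges over a vector space.
\begin{itemize}
\item For $\cN$: the plane $\langle y_1,y_2\rangle$ ($4$ parameters) and $\alpha$ modulo the $dy_j$ and scalars ($6$). The vector space has dimension $3+5$, for $\ii_R\gamma$ and $G$.
\item For $\cQ$: the pencil $\langle dF,dG\rangle$ ($8$). The vector space has dimension $6+6$.
\item For $\cP'$: the space $\langle y_1,y_2,y_3\rangle$ ($3$). The vector space has dimension $15+3$.
\end{itemize}
Finally, $\cZ$ contains the differentials of all quartics, which form a space of dimension $35-10$.

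By the first row of the table no family lies in one to its right, and by the second row no family lies in one to its left. The proof of Lemma \ref{lie} does not use $p\neq2$, and it separates $\cL_1$ from $\cA_{(2,2)}$.
\end{proof}

This completes the proof of Theorem \ref{B}.

\end{document}
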